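\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}_{\ell}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Ramanujan-type congruences without holomorphic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang showed that the series governing Ramanujan-type congruences
modulo $\ell$ is congruent to a modular form of weight $\ell\pm1$ for
three families of generating functions of level $N$: eta-quotients,
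weakly holomorphic forms and mock modular forms. We reprove the three
theorems. The first two follow from an integration by parts modulo
$\ell$. For the third we replace holomorphic projection by an exact
cancellation and a trace, following a construction of Garvan. For
$\ell\nmid N$ this gives an elementary proof under weaker hypotheses.
Primes dividing $N$ need one more input, which is supplied in an appendix.
\end{abstract}
\keywords{Ramanujan-type congruences, mock modular forms, eta-quotients, trace}
\subjclass[2020]{11F33, 11F37, 11P83}
\maketitle

\section{Introduction}
The partition function satisfies Ramanujan's congruences
\begin{align*}
p(5n+4)&\equiv0\pmod5,\\
p(7n+5)&\equiv0\pmod7,\\
p(11n+6)&\equiv0\pmod{11}.
\end{align*}
They have a common explanation. Put $(q;q)_\infty=\prod_{n\ge1}(1-q^n)$.
For every prime $\ell\ge5$, the series
\[
(q^\ell;q^\ell)_\infty\sum_{n\ge0}p\left(\ell n-\tfrac{\ell^2-1}{24}\right)q^n
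\]
is congruent modulo $\ell$ to a cusp form of weight $\ell-1$ and level
one, and no such form is nonzero when $\ell\le11$. Proofs were given by
Chua \cite{Chua} and by Ahlgren and Boylan \cite{AB}, and Bringmann,
Craig and Ono \cite{BCO} found a closed formula. Garvan \cite{Garvan}
proved the analogue, in weight $\ell+1$, for the smallest parts function
$\spt(n)$, whose generating function is essentially mock modular.
Ahlgren and Kim \cite{AK} reproved Garvan's theorem using Rankin--Cohen
brackets and holomorphic projection. Wang \cite{Wang} then extended
these results to three general families. Our purpose is to simplify the
proof of Wang's three theorems.

We fix the following notation. Let $q=e^{2\pi i\tau}$,
$y=\operatorname{Im}\tau$ and $\D=q\,d/dq$. Let $\ell$ be an odd prime
and $v=(\ell-1)/2$. Let
\[
g(\tau)=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}
=\sum_{m\in\Z}b(m)q^{sm^2/w}
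\]
be an eta-quotient of weight $1/2$, holomorphic at the cusps, such that
\begin{equation}\label{eq_g}
\ell\nmid sw,\qquad b(\ell m)=\chi(\ell)b(m)\quad(m\in\Z).
\end{equation}
Write $t/w=\frac1{24}\sum\delta r_\delta$. Given
$f=\sum_{n\ge0}a(n)q^{n-t/w}$ with $a(n)\in\Z_{(\ell)}$, and with
$a(n)=0$ for $n<0$, the series to be studied is
\[
\PP:=\prod_{\delta\mid N}(q^{\ell\delta};q^{\ell\delta})_\infty^{r_\delta}
\sum_{n\ge0}a\left(\ell n-\tfrac tw(\ell^2-1)\right)q^n .
\]
If $f$ has weight $k$, its Rankin--Cohen bracket with $g$ is
\[
[f,g]_v=\sum_{j=0}^v(-1)^j\binom{k+v-1}{v-j}\binom{v-1/2}{j}\D^jf\,\D^{v-j}g .
\]
Finally, $U_\ell$ sends $\sum c(n)q^{n/w}$ to $\sum c(\ell n)q^{n/w}$.

\begin{theorem}[\textbf{Type I}]\label{thm1}
Let $f=1/g$ and $\ell\ge5$. Then $[f,g]_v\in M_{\ell-1}(\Gamma_0(N))$ and
\[
\chi(\ell)\PP\equiv1-\leg{-sw}{\ell}\frac83\,[f,g]_v\big|U_\ell\pmod\ell .
\]
\end{theorem}

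In \cite{Wang} this is stated for primitive $g$, where $s=1$ and
$w\mid24$.

\begin{theorem}[\textbf{Type II}]\label{thm2}
Let $f$ be weakly holomorphic of weight $3/2$, with
$fg\in M_2(\Gamma_0(N))$. Then $[f,g]_v\in M_{\ell+1}(\Gamma_0(N))$ and
\[
\chi(\ell)\PP\equiv\left(fg-\leg{-sw}{\ell}[f,g]_v\right)\Big|U_\ell\pmod\ell .
\]
If $fg$ is a cusp form, then so is $[f,g]_v$.
\end{theorem}

The main difficulty lies in the third type. A harmonic weak Maass form
of weight $3/2$ with holomorphic part $f$ and holomorphic shadow
$\vartheta=\sum_{\mu\ge0}c(\mu)q^\mu$ has the expansion
\begin{equation}\label{eq_F}
F=f+\sum_{\mu\ge0}\overline{c(\mu)}\,\beta_\mu(y)q^{-\mu},\qquad
\beta_\mu(y)=\frac1{4\pi}\int_y^\infty e^{-4\pi\mu x}x^{-3/2}\,dx .
\end{equation}
The shadow has weight $1/2$, and its multiplier is conjugate to that of
$F$ \cite[Proposition~3.2]{BF}. We call a number $\ell$-integral if it
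lies in the integral closure $\OO$ of $\Z_{(\ell)}$ in $\overline\Q$.

\begin{theorem}[\textbf{Type III}]\label{thm3}
Let $f$ be the holomorphic part of a harmonic weak Maass form $F$ of
weight $3/2$ with the following properties.
\begin{enumerate}
\item The shadow $\vartheta$ is a holomorphic modular form, and is a
linear combination of series $\sum_{n\in\Z}\psi(n)q^{un^2/w}$, with
$\psi$ a Dirichlet character and $u$ a positive integer such that
$\leg{su}{\ell}=1$.
\item The product $Fg$ transforms with weight $2$ on $\Gamma_0(N)$ and
has no principal part at any cusp.
\item The coefficients of $\vartheta$ are $\ell$-integral, and
$\chi(\ell)\ne0$.
\end{enumerate}
Then $\PP$ is congruent modulo $\ell$ to a form in
$M_{\ell+1}(\Gamma_0(N))$. If $\ell\nmid N$, then \textup{(3)} can be
omitted and the $\psi$ can be arbitrary functions.
\end{theorem}

Two points of wording differ from \cite[Theorem~3]{Wang}, and both
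matter only when $\ell\mid N$. First, the condition $\chi(\ell)\ne0$ is
implicit there, since the argument produces $\chi(\ell)\PP$. It can fail
only if $\ell=3$ divides $N$. Second, the statement there also mentions
functions $\psi$, while the proof takes characters. For $\ell\mid N$ we
cover all characters and all functions with a period not divisible by
$\ell^2$. We make no claim about other functions in that case, or about
$\chi(3)=0$.

For Types I and II our proof is Wang's computation in shorter form: the
relation $(\D\Phi)|U_\ell\equiv0$ takes the place of expanding the
bracket. For Type III the method is different. Wang applies holomorphic
projection to $Fg$ and to $[F,g]_v$, evaluates both projections by a
theorem of Mertens \cite{Mertens}, compares the two correction series
modulo $\ell$, and then removes a quasimodular term. We use none of
these steps. For $\ell\nmid N$, which includes every example in
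\cite{Wang}, we show that
\begin{equation}\label{eq_intro}
\frac{g(\tau)^{2\ell}}{g(\ell\tau)}
\Bigl(f\big|U_\ell-\chi(\ell)\,\ell f(\ell\tau)\Bigr),
\end{equation}
which is visibly congruent to $\PP$, is a holomorphic modular form of
level $N\ell$ and is congruent to its own trace to level $N$.

This construction is due to Garvan \cite[Theorems~2.2 and~4.1]{Garvan}
in the case of $\spt(n)$, where $N=1$ and $g=\eta$. The use of the trace
goes back to Serre \cite{Serre}, and it is applied to $\spt(n)$ again in
\cite{BLMT,Singh}. Garvan determines the expansion at the cusp $0$
exactly, using the multiplier of $\eta$ and the Hecke operator
$T(\ell^2)$. Hecke formulas at all cusps for eta-quotient multipliers
are developed, for another purpose, in \cite{Wang2}. Our observation is
that no exact expansion is needed. One matrix identity bounds both the
poles and the denominators, at every level, and these crude bounds
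suffice.

When $\ell\mid N$ no trace is needed, but the last term of
\eqref{eq_intro} must come from a form of level prime to $\ell$. We
obtain that form from a construction of Dabholkar, Murthy and Zagier and
the Riemann--Roch theorem. This step is not elementary, and we do not
claim that it is simpler than quoting Mertens' theorem. It does avoid a
difficulty in the projection argument, described in
Section~\ref{sec_ex3}.

Section~\ref{sec_proof} contains the proofs, Section~\ref{sec_ex} gives
examples, and the appendix supplies the step for $\ell\mid N$. We do not
revisit the corollaries in \cite{Wang}.

\section{Proof of results}\label{sec_proof}
For $\gamma=\smat abcd\in\SL_2(\Z)$ put
$\Phi|_k\gamma=(c\tau+d)^{-k}\Phi(\gamma\tau)$. We extend $U_\ell$ to
all functions of period $w$ by
\[
\Phi\big|U_\ell=\frac1\ell\sum_{j=0}^{\ell-1}\Phi\left(\frac{\tau+wj}{\ell}\right),
\]
so that $(\Phi(\tau)\Psi(\ell\tau))|U_\ell=(\Phi|U_\ell)\Psi$. Let
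$\kappa=24$ if $\ell\ge5$ and $\kappa=8$ if $\ell=3$. Then
$\kappa\mid\ell^2-1$, and $\kappa t/w\in\Z$ because $\ell\nmid w$. Hence
$f(\tau)g(\ell^2\tau)$ has integral exponents, and
\begin{equation}\label{eq_P}
\PP=\bigl(f(\tau)g(\ell^2\tau)\bigr)\big|U_\ell=g(\ell\tau)\,(f|U_\ell).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Modulo $\ell$, the operator $U_\ell$ kills the derivative of any
$\ell$-integral series. Under $U_\ell$ we may therefore move a
derivative from one factor to the other at the cost of a sign. Doing
this $j$ times in the $j$-th term of the bracket, and summing by
Vandermonde's identity, we get
\[
[f,g]_v\big|U_\ell\equiv\binom{k+\ell-5/2}{v}(f\,\D^vg)\big|U_\ell\pmod\ell .
\]
By Euler's criterion and \eqref{eq_g}, we have
$\leg{sw}{\ell}\D^vg\equiv g-\chi(\ell)g(\ell^2\tau)$. So \eqref{eq_P}
gives
\[
\leg{sw}{\ell}[f,g]_v\big|U_\ell\equiv
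\binom{k-5/2}{v}\Bigl((fg)\big|U_\ell-\chi(\ell)\PP\Bigr)\pmod\ell .
\]
The binomial coefficient is $(-1)^v\binom{v+2}{2}\equiv\frac38\leg{-1}{\ell}$
for $k=-1/2$, and it is $(-1)^v=\leg{-1}{\ell}$ for $k=3/2$. This proves
both congruences.

By Cohen's theorem \cite[Theorem~7.1]{Cohen},
$[f,g]_v|_{k+1/2+2v}\gamma=[f|_k\gamma,g|_{1/2}\gamma]_v$ for all
$\gamma\in\SL_2(\Z)$. Thus the bracket is modular on $\Gamma_0(N)$.
Since $\D$ does not lower exponents, its order at each cusp is at least
that of $fg$.
\end{proof}

We turn to Type III. Let $N_0$ be the part of $N$ prime to $\ell$, and
let $L=\operatorname{lcm}(N,\ell)$. In the main case $\ell\nmid N$,
these are $N$ and $N\ell$. We have
\begin{equation}\label{eq_level}
r_\delta=0\quad\text{unless }\delta\mid N_0 .
\end{equation}
This is vacuous for $\ell\nmid N$, and is checked in the appendix for
$\ell\mid N$.

\begin{lemma}\label{lem_eta}
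The function $\phi=g(\ell^2\tau)/g(\tau)$ is invariant under
$\Gamma_0(N_0\ell^2)$, and $E=g(\tau)^{2\ell}/g(\ell\tau)^2$ transforms
with weight $\ell-1$ on $\Gamma_0(N_0\ell)$. Moreover $g(\kappa\tau)$
lies in Shimura's space $M_{1/2}(\kappa^2N_0,\omega)$ for some real
character $\omega$.
\end{lemma}
\begin{proof}
An eta-quotient $\prod_{\delta\mid M}\eta(\delta\tau)^{e_\delta}$ of
even weight transforms on $\Gamma_0(M)$ with the character
$\leg{\prod\delta^{e_\delta}}{\cdot}$, provided that $24$ divides
$\sum\delta e_\delta$ and $\sum(M/\delta)e_\delta$
\cite[Theorem~1.64]{Ono}. Put $R=\sum\delta r_\delta$ and
$R'=\sum(N_0/\delta)r_\delta$. We know that $24\mid\kappa R$. Also
$24\mid\kappa R'$, since $R'\equiv N_0R\pmod 3$ when $\ell=3$.

Let $\theta=\sum_{n\in\Z} q^{n^2}=\eta(2\tau)^5\eta(\tau)^{-2}\eta(4\tau)^{-2}$.
For $\phi$, $E$ and $g(\kappa\tau)/\theta(\tau)$, at the stated levels,
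the two sums are respectively
\[
\bigl((\ell^2-1)R,\ (1-\ell^2)R'\bigr),\qquad
\bigl(0,\ 2(\ell^2-1)R'\bigr),\qquad(\kappa R,\ \kappa R').
\]
All are divisible by $24$, and $\prod\delta^{e_\delta}$ is a square in
the first two cases.
\end{proof}

Call a harmonic weak Maass form of weight $3/2$ \emph{admissible of
level $M$} if its shadow is holomorphic, its holomorphic part is
$\ell$-integral, and its product with $g$ transforms with weight $2$ on
$\Gamma_0(M)$ and is bounded at every cusp. The non-holomorphic part in
\eqref{eq_F} is bounded as $y\to\infty$, and likewise at the other
cusps. So $F$ is admissible of level $N$. Its shadow has the same
multiplier as $g$, so $\vartheta/g$ is invariant under $\Gamma_0(N)$.

\begin{lemma}\label{lem_F0}
There is an admissible form $F_0$ of level $N_0$ whose shadow
$\vartheta_0$ satisfies $\vartheta|U_\ell=\vartheta_0(\ell\tau)$. If
$\ell\nmid N$, one can take $F_0=\chi(\ell)F$.
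\end{lemma}
\begin{proof}
We assume $\ell\nmid N$; the other case is in the appendix. Since
$\vartheta/g$ is invariant, Lemma~\ref{lem_eta} gives
$\vartheta(\kappa\tau)\in M_{1/2}(\kappa^2N,\omega)$. By the
Serre--Stark theorem \cite[Theorem~A]{SS}, this space has a basis of
series $\sum\psi'(n)q^{dn^2}$, where $d\mid\kappa^2N$ and $\psi'$ is a
character with $\psi'(n)=\omega(n)\leg dn$ for $n$ prime to $\kappa N$.

Series whose $d$ lie in different square classes share no nonzero
exponent. So every $d$ that occurs in $\vartheta(\kappa\tau)$ is in the
square class of some $\kappa uw$. As $\leg{su}{\ell}=1$, all the
corresponding values $\psi'(\ell)$ equal the same sign
$\varepsilon=\omega(\ell)\leg{\kappa sw}{\ell}$. Hence
$\vartheta|U_\ell=\varepsilon\vartheta(\ell\tau)$. The same argument
applies to $g$ in place of $\vartheta$, and comparison with \eqref{eq_g}
shows that $\varepsilon=\chi(\ell)$.
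\end{proof}

We record two identities. First,
$\beta_\mu(\lambda y)=\lambda^{-1/2}\beta_{\lambda\mu}(y)$ for
$\lambda>0$. So for real $x$ the function $F(\lambda\tau+x)$ again has
the shape \eqref{eq_F}, with
\begin{equation}\label{eq_scale}
\text{holomorphic part }f(\lambda\tau+x)\quad\text{and shadow }
\lambda^{-1/2}\vartheta(\lambda\tau+x).
\end{equation}
The $\bar\tau$-derivative of \eqref{eq_F} is
$y^{-3/2}\overline\vartheta/(8\pi i)$. Thus a function of this shape is
holomorphic exactly when its shadow vanishes, and it then equals its
holomorphic part.

Second, let $A=\smat**0m$ be an integral matrix of determinant $\ell$
with $m\in\{1,\ell\}$, and let $\gamma\in\SL_2(\Z)$. Row reduction gives
$A\gamma=\gamma'A'$, where $\gamma'\in\SL_2(\Z)$ and $A'=\smat**0{m'}$
with $m'\in\{1,\ell\}$. Comparing automorphy factors, we find for any
function $\Phi$ that
\begin{equation}\label{eq_matrix}
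(\Phi\circ A)\big|_k\gamma=(m/m')^k\,(\Phi|_k\gamma')\circ A' .
\end{equation}
The lower left entries of $\gamma$ and $\gamma'$ are related by
$c'=cmm'/\ell$, so
\begin{equation}\label{eq_gcd}
\gcd(c',N_0)=\gcd(c,N_0).
\end{equation}

\begin{proposition}\label{prop_G}
Put
\[
K=F\big|U_\ell-\ell F_0(\ell\tau),\qquad
G=\frac{g(\tau)^{2\ell}}{g(\ell\tau)}\,K .
\]
Then $G\in M_{\ell+1}(\Gamma_0(L))$ and $G\equiv\PP\pmod{\ell\OO}$.
\end{proposition}
\begin{proof}
By \eqref{eq_scale}, the shadow of $K$ is
$\sqrt\ell\,\bigl(\vartheta|U_\ell-\vartheta_0(\ell\tau)\bigr)=0$. So
$K$ is holomorphic, and $K\equiv f|U_\ell$. Since
$g(\tau)^\ell\equiv g(\ell\tau)$, the congruence follows from
\eqref{eq_P}.

Next we have
\[
G=E\cdot\Bigl((Fg\phi)\big|U_\ell-\ell\,(F_0g)(\ell\tau)\Bigr).
\]
Because $\ell\mid L$, the operator $U_\ell$ takes functions that
transform on $\Gamma_0(\ell L)$ to functions that transform on
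$\Gamma_0(L)$. This is \cite[Lemma~7]{AL}, whose proof permutes cosets
and does not use holomorphy. By Lemma~\ref{lem_eta}, $G$ therefore
transforms with weight $\ell+1$ on $\Gamma_0(L)$.

Finally let $\gamma=\smat abcd\in\SL_2(\Z)$. The leading exponent of
$g|\gamma$ is
\[
\rho=\sum_{\delta\mid N_0}\frac{r_\delta\gcd(c,\delta)^2}{24\delta}\ge0
\]
\cite[Theorem~1.65]{Ono}. By \eqref{eq_gcd}, every $g|\gamma'$ has the
same leading exponent. So $F|\gamma'$, $F_0|\gamma'$ and $(1/g)|\gamma'$
are $O(e^{2\pi\rho y})$. Since $\operatorname{Im}A'\tau\le\ell y$,
identity \eqref{eq_matrix} shows that $K|\gamma$ and
$g(\ell\tau)^{-1}|\gamma$ are each $O(e^{2\pi\ell\rho y})$. The
remaining factor $g^{2\ell}|\gamma$ is $O(e^{-4\pi\ell\rho y})$, so
$G|\gamma$ is bounded as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first find $h\in M_{\ell+1}(\Gamma_0(N))$ with
$h\equiv\PP\pmod{\sqrt\ell\,\OO}$. If $\ell\mid N$, take $h=G$. If
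$\ell\nmid N$, put $\gamma=\smat10N1$. The identity and the matrices
$\gamma\smat1j01$, $0\le j<\ell$, represent
$\Gamma_0(N\ell)\backslash\Gamma_0(N)$. We take the trace
\[
h=\Tr G=G+\sum_{j=0}^{\ell-1}(G|\gamma)(\tau+j).
\]
Here $G|\gamma$ is a power series in $q^{1/\ell}$, and the sum over $j$
is $\ell$ times its part with integral exponents. So it is enough to
show that $\sqrt\ell\,(G|\gamma)$ is $\ell$-integral.

By \eqref{eq_gcd}, every $\gamma'$ now lies in $\Gamma_0(N)$, and so
acts on $g$, $F$ and $F_0$ by roots of unity. We consider the three
factors of $G|\gamma$, using \eqref{eq_matrix} for the last two.
\begin{itemize}
\item The series $g^{2\ell}|\gamma$ is $\ell$-integral.
\item For $A=\smat\ell001$, the first column $(\ell,N)$ of $A\gamma$ is
primitive, so $m'=\ell$. Hence $g(\ell\tau)^{-1}|\gamma$ is $\sqrt\ell$
times an $\ell$-integral series.
\item The function $K|\gamma$ is a linear combination of functions
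$F\circ A'$ and $F_0\circ A'$. Up to roots of unity, the coefficients
are $\ell^{-1}(\ell/m')^{3/2}$ and $\ell\cdot\ell^{-3/2}$, and these lie
in $\ell^{-1}\OO$. Since $K|\gamma$ is holomorphic, it equals the same
combination of the holomorphic parts. Hence $\ell\,(K|\gamma)$ is
$\ell$-integral.
\end{itemize}
The product has coefficients in $\ell^{-1/2}\OO$, as required.

It remains to pass to rational coefficients. The space
$M_{\ell+1}(\Gamma_0(N))$ is spanned by forms with integer coefficients
\cite[\S12.3]{DI}. So it has a basis $h_i$ with coefficients in
$\Z_{(\ell)}$ such that, for suitable indices $n_i$, the coefficient of
$q^{n_i}$ is $1$ in $h_i$ and $0$ in the other basis elements. Let $x_i$
be the coefficient of $q^{n_i}$ in $\PP$. Then
$\sum x_ih_i\equiv h\equiv\PP\pmod{\sqrt\ell\,\OO}$, and
$\sqrt\ell\,\OO\cap\Q=\ell\Z_{(\ell)}$.
\end{proof}

\section{Examples}\label{sec_ex}
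\subsection{An example of Type I}
Let $g=\eta$. The bracket $[1/\eta,\eta]_v$ has constant term
$24^{-v}\binom{\ell-3}{v}\equiv\frac38\leg{-24}{\ell}$. For
$\ell=5,7,11$ it is a multiple of the Eisenstein series
$E_{\ell-1}\equiv1$. So Theorem~\ref{thm1} gives $\PP\equiv0$, which is
Ramanujan's congruence; compare \cite{BCO}.

\subsection{An example of Type II}
Let $g=\theta$, $f=\theta^3=\sum r_3(n)q^n$ and $\ell=3$. Since
$[\theta^3,\theta]_1=0$, Theorem~\ref{thm2} gives
\[
\theta(3\tau)\sum_{n\ge0}r_3(3n)q^n\equiv\theta^4\big|U_3\pmod3 .
\]

\subsection{Examples of Type III}\label{sec_ex3}
Let $H(n)$ be the Hurwitz class number, with $H(0)=-1/12$. By Zagier's
theorem \cite{Zagier}, $f=\sum H(n)q^n$ is mock modular of level $4$,
with shadow $\theta/4$. Take $g=\theta$ and $\ell=5$. Then
$\mathcal P_5\equiv2+2q^3+\cdots$ is congruent to a form in
$M_6(\Gamma_0(4))$. By Sturm's bound \cite{Sturm}, the coefficients up
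to $q^3$ determine this form modulo $5$, and we obtain
\[
\theta(5\tau)\sum_{n\ge0}H(5n)q^n\equiv
2E_6(\tau)-E_6(2\tau)+E_6(4\tau)-2\eta(2\tau)^{12}\pmod5 .
\]

Now keep $f$ and take $g=\eta(72\tau)=\frac12\sum\leg{12}{m}q^{3m^2}$.
The quotient $g/\theta$ is invariant under $\Gamma_0(1728)$, and we have
$s=3$ and $u=w=1$. So for $\ell\equiv\pm1\pmod{12}$, the series
$\eta(72\ell\tau)\sum H(\ell n)q^n$ is congruent to a form in
$M_{\ell+1}(\Gamma_0(1728))$.

In this example $su$ is not a square. The coefficients of the correction
series produced by holomorphic projection are then infinite sums, over
the solutions of $3m^2-n^2=r$. In \cite{Wang} such sums are reduced
modulo $\ell$ term by term, a step that would need further
justification here. In our proof the square class of $su$ makes no
difference.

\appendix
\section{Primes dividing the level}
We prove \eqref{eq_level} and Lemma~\ref{lem_F0} for $\ell\mid N$. This
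is the only place where hypothesis (3) of Theorem~\ref{thm3} is used.

\begin{proof}[Proof of \eqref{eq_level}]
By Mersmann's classification \cite[p.~30]{Zagier123}, we have
$g=g_0(d\tau)$, where $g_0$ is one of fourteen eta-quotients of level
dividing $12$. Each has an expansion $\sum_{n\ge0}b_0(n)q^{n^2/w_0}$
with $w_0\mid24$ and with $b_0(n)\ne0$ for $n$ prime to $6$
\cite[Chapter~8]{Kohler}. By \eqref{eq_g}, the least positive exponent
$d/w_0$ of $g$ is an $\ell$-adic unit, and
$b_0(\ell n)=\chi(\ell)b_0(n)$. For $\ell\ge5$ this gives $\ell\nmid d$,
as required, and also $\chi(\ell)\ne0$.

Let $\ell=3$. Six of the fourteen have $b_0(3)=0$, which is excluded by
$\chi(3)\ne0$. Four have $|b_0(9)|=|b_0(3)|=2|b_0(1)|$, which
contradicts \eqref{eq_g}. The other four have level $2$ or $4$ and
$w_0\mid8$. So $3\nmid d$, and \eqref{eq_level} follows. We also see
that $N_0$ is even when $\ell=3$.
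\end{proof}

We need $\ell$-integral mock modular forms with prescribed shadows. Put
$\zeta=e^{2\pi iz}$ and
$\theta_{m,j}(\tau,z)=\sum_{n\equiv j\,(2m)}q^{n^2/4m}\zeta^n$. The
vector $(\theta_{m,j})_{j\bmod2m}$ transforms under $\SL_2(\Z)$ by the
unitary matrices of the Weil representation, whose entries lie in $\OO$
if $\ell\nmid m$. Let
\[
\varphi_{-2,1}=\frac{(1-\zeta)^2}{\zeta}\prod_{n\ge1}
\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4},\qquad
J_i=\frac{\theta_i(\tau,z)^2}{\theta_i(\tau,0)^2}\quad(i=2,3,4),
\]
where the $\theta_i$ are Jacobi's even theta functions. Put
$J=(J_2+J_3+J_4)/3$, so that $12J$ is the weak Jacobi form
$\varphi_{0,1}$. Dabholkar, Murthy and Zagier \cite[\S\S8--9]{DMZ},
building on Zwegers \cite{Zwegers}, showed that
\begin{equation}\label{eq_DMZ}
\frac{J^{m+1}}{\varphi_{-2,1}}
-\sum_{n\in\Z}\frac{q^{mn^2+n}\zeta^{2mn+1}}{(1-q^n\zeta)^2}
=\sum_{j\bmod2m}f_{m,j}(\tau)\,\theta_{m,j}(\tau,z),
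\end{equation}
where $f_{m,j}$ is the holomorphic part of a harmonic weak Maass form
$F_{m,j}$ of weight $3/2$. In the normalization \eqref{eq_F} its shadow
is $-\sqrt m\,\theta_{m,j}(\tau,0)$, and the vector $(F_{m,j})_j$
transforms by the conjugate Weil representation. The left side of
\eqref{eq_DMZ} has coefficients in $\Z[1/6]$. So if $\ell\ge5$ and
$\ell\nmid m$, the holomorphic parts of the $F_{m,j}$ are
$\ell$-integral at every cusp. One could also quote
\cite[Theorem~1.1]{LS} for the existence of such forms.

For $\ell=3$ we use $J_2$ in place of $J$. Both are $1+O(z^2)$, so this
changes \eqref{eq_DMZ} by a weak Jacobi form on $\Gamma_0(2)$ and leaves
the shadows unchanged. The $J_i$ have coefficients in $\Z[1/2]$ and are
permuted by $\SL_2(\Z)$. Hence the holomorphic parts are again
$\ell$-integral at every cusp. The transformation law now holds on
$\Gamma_0(2)$, which contains $\Gamma_0(N_0)$.

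\begin{proof}[Proof of Lemma \ref{lem_F0} for $\ell\mid N$]
Define $\vartheta_0$ by $\vartheta_0(\ell\tau)=\vartheta|U_\ell$. It is
a combination of the series $\sum\psi(\ell n)q^{un^2/w}$, where
$\ell\nmid uw$. Each function $n\mapsto\psi(\ell n)$ has a period prime
to $\ell$, and this is all that we use about $\psi$. By the modularity
of theta series and Lemma~\ref{lem_eta}, $\vartheta_0/g$ is invariant
under some $\Gamma(M)$ with $N_0\mid M$ and $\ell\nmid M$. On the other
hand,
\[
(\vartheta_0/g)(\ell\tau)=\bigl(\phi^{-1}\vartheta/g\bigr)\big|U_\ell
\]
is invariant under $\Gamma_0(N)$. So $\vartheta_0/g$ is also invariant
under $\Gamma_0(N_0)\cap\Gamma(N/N_0)$. By the Chinese remainder
theorem, this group and $\Gamma(M)$ generate $\Gamma_0(N_0)$. Hence
$\vartheta_0$ has the multiplier of $g$ on $\Gamma_0(N_0)$.

Write $\vartheta_0=\sum_{m,j}c_{m,j}\theta_{m,j}(\tau,0)$ with
$c_{m,j}=c_{m,-j}$, where the finitely many $m$ are prime to $\ell$ and
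lie in distinct square classes. For $n>0$ with $n\equiv j\pmod{2m}$, the
coefficient of $q^{n^2/4m}$ is $2c_{m,j}$. So the $c_{m,j}$ are uniquely
determined and $\ell$-integral. By this uniqueness and the
transformation law of the $F_{m,j}$, the form
\[
F_1=-\sum_{m,j}\overline{c_{m,j}}\,m^{-1/2}F_{m,j}
\]
has multiplier conjugate to that of $g$ on $\Gamma_0(N_0)$. Its shadow
is $\vartheta_0$. By \eqref{eq_level}, $g$ is $\ell$-integral at every
cusp, so $F_1g$ has $\ell$-integral principal parts.

It remains to remove these principal parts. We work over the ring of
$\ell$-integral elements of a sufficiently large number field. Since
$\ell\nmid N_0$, the curve $X_0(N_0)$ is smooth and proper over this
ring, with geometrically connected fibres. Its cusps are disjoint
sections, and $q^{1/e}$ is a formal parameter at a cusp of width $e$
\cite[VI.6, VII.2]{DR}. Let $C$ be the sum of the cusps. By
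Riemann--Roch on the fibres, $H^1(\Omega^1(C))=0$. Therefore
\[
H^0(\Omega^1(nC))\longrightarrow H^0\bigl(\Omega^1(nC)/\Omega^1(C)\bigr)
\]
is onto for every $n\ge1$. Writing differentials as $W\,dq/q$, we obtain
an $\ell$-integral weakly holomorphic form $W$ of weight $2$ on
$\Gamma_0(N_0)$ with the same principal parts as $F_1g$. Then
$F_0=F_1-W/g$ is admissible of level $N_0$, with shadow $\vartheta_0$.
\end{proof}

\end{document}
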